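\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Ad}{\mathop{\rm Ad}\nolimits}
\newcommand{\AI}{\mathop{\rm AInn}\nolimits}
\newcommand{\dist}{\mathop{\rm dist}\nolimits}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\cstar}{$C^*$-algebra}
\newcommand{\cstars}{$C^*$-algebras}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newenvironment{pf}[1][Proof]{\par\noindent{\it #1.}\ }{\hfill$\square$\par\vspace{3mm}}

\title{An elementary proof of the homogeneity of the pure state space for separable \cstars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
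We give a short proof that two pure states of a separable \cstar\ whose GNS representations have the same kernel are conjugate by an asymptotically inner automorphism. The theorem is due to Kishimoto and Sakai in the nuclear case and to Kishimoto, Ozawa, and Sakai in general. The almost central elements which they obtain from amenability are here given by a formula, whose verification rests on the operator monotonicity of $t^p$ for $0<p<1$.
\end{abstract}

\section{Introduction}

For a \cstar\ $A$ let $\U(A)$ be its unitary group, a unit being adjoined when $A$ has none, and write $\Ad u(x)=uxu^*$. An automorphism is called {\em asymptotically inner} when it is the point-norm limit of $\Ad u_t$ along a norm-continuous path $(u_t)_{t\geq0}$ in $\U(A)$. Those for which the path can be started at $u_0=1$ form the group $\AI_0(A)$. Such automorphisms fix every closed ideal, so the kernel of the GNS representation $\pi_\om$ of a pure state $\om$ is an invariant of its orbit. The homogeneity theorem says that for separable $A$ it is a complete invariant.

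Powers \cite{Pow} proved homogeneity for UHF algebras, and wider classes were treated in \cite{Br,FKK}. Kishimoto and Sakai \cite{KS} settled the nuclear case, and Kishimoto, Ozawa, and Sakai \cite{KOS} then removed nuclearity. See Section 5.6 of \cite{Far} for a textbook account and \cite{Tan} for a recent application. (A formalization in Lean, which we have not examined, is reported in 9.4.4 of \cite{Xie}.) The purpose of this note is a simpler proof, valid for all separable \cstars.

The difficulty is to make an element $b$, supplied by Kadison's transitivity, almost central without losing its action on two given vectors. In \cite{KS,KOS} this is done by an almost invariant average $\sum_ix_ibx_i^*$, and most of the work goes into finding the $x_i$. They are found in \cite{KS} through a refinement of the Choi--Effros approximation theorem, and in \cite{KOS} through Haagerup's invariant mean for injective von Neumann algebras \cite{Haa0} and a consequence of the non-commutative Grothendieck inequality \cite{Haa1}.

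We shall not need an almost invariant average. A geometrically weighted sum $s$ of unitary conjugates of $b$ satisfies $usu^*\leq Cs$ for each $u$ in a given finite set of unitaries, just as a weighted sum of translates of a measure is quasi-invariant. The constant $C$ is large, but it does not depend on $b$. Taking $p$-th powers replaces $C$ by $C^p$, so $s^p$ is almost central for small $p$. This step is the main contribution of the note. We also dispense with the perturbation of finite systems of vectors (3.3 of \cite{FKK}), with the auxiliary third vector of \cite{KS,KOS}, and with their separate treatment of representations containing compact operators. The back-and-forth argument, and the idea of moving $\xi$ to $\eta$ by $e^{i\pi h}$ where $h$ separates $\xi+\eta$ from $\xi-\eta$, are taken from Futamura, Kataoka, and Kishimoto \cite{FKK} and from \cite{KS,KOS}.

We use three classical facts, (K), (D), and (L) below, and a corollary (R) of the first. Let a unital \cstar\ $A$ act irreducibly, not necessarily faithfully, on $\Hil$. We omit the symbol for the representation and put $\om_\xi(x)=\lan x\xi,\xi\ran$ for a unit vector $\xi$, so that $\om_\xi\Ad u=\om_{u^*\xi}$.

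\begin{itemize}
\item[(K)] (Kadison's transitivity; \cite{Kad}, 2.8.3 of \cite{Dix}.) {\em If $T$ is a self-adjoint finite-rank operator on $\Hil$ and $V\subset\Hil$ is a finite-dimensional subspace, then some self-adjoint $a\in A$ agrees with $T$ on $V$. One can take $\|a\|\leq\|T\|$, and $a\geq0$ if $T\geq0$.} For the last sentence, first enlarge $V$ to contain $T\Hil$, and then apply to $a$ the nearest-point map of $\R$ onto $[-\|T\|,\|T\|]$ or $[0,\|T\|]$.

\item[(R)] {\em For unit vectors $\xi,\eta\in\Hil$ there is a self-adjoint $k\in A$ with $e^{ik}\xi\in\C\eta$ and $\|k\|\leq2\dist(\xi,\C\eta)$.} Indeed, we may assume $\lan\xi,\eta\ran=\cos\theta$ with $0<\theta\leq\pi/2$. The rotation of $\C\xi+\C\eta$ taking $\xi$ to $\eta$ is $e^{iT}$ with $\|T\|=\theta\leq2\sin\theta$, and (K) applies to $T$ on this plane.

\item[(D)] (3.4.1 of \cite{Dix}.) {\em A pure state of $A$ which vanishes on the kernel of the representation is a weak$^*$ limit of vector states $\om_\xi$.} Indeed, by the Hahn--Banach theorem the closed convex hull of the vector states is the state space of the image of $A$, and by Milman's theorem their closure contains its extreme points.

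\item[(L)] (The L\"owner--Heinz inequality; 1.3.8 of \cite{Ped}.) {\em If $0\leq a\leq b$ in $A$ and $0<p<1$, then $a^p\leq b^p$.}
\end{itemize}

Section 2 derives the main result, Theorem \ref{main}, from a local statement, Lemma \ref{local}. Section 3 reduces that lemma to Lemma \ref{sep}, which is then proved by the formula described above. It ends with the extension to finite families of pure states, Theorem \ref{finite}.

\section{Homogeneity}

Let $\F$ be a finite subset of $A$ and $\eps>0$. By an {\em $(\F,\eps)$-path} we mean a continuous path $(u_t)_{t\in[0,1]}$ in $\U(A)$ with $u_0=1$ and
$$
\|[u_t,x]\|<\eps,\qquad x\in\F,\ t\in[0,1].
$$
For pure states we write $\varphi\sim\om$ when $\pi_\varphi$ and $\pi_\om$ are equivalent, that is, when $\varphi$ is a vector state of $\pi_\om$. Neighborhoods are taken in the state space with the weak$^*$ topology.

The following lemma, proved in Section 3, is Lemma 2.1 of \cite{KS} without its hypotheses on nuclearity and on compact operators.

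\begin{lem}\label{local}
Let $\om$ be a pure state of a unital \cstar\ $A$, let $\F\subset A$ be finite, and let $\eps>0$. Then $\om$ has a neighborhood $N$ such that every pure state $\varphi\in N$ with $\varphi\sim\om$ equals $\om\Ad u_1$ for some $(\F,\eps)$-path $(u_t)$.
\end{lem}

The next theorem contains Theorem 2.3 of \cite{KS}. Its deduction from the lemma is the argument of 2.5 of \cite{FKK}, which we give in full.

\begin{theo}\label{main}
Let $\om_1$ and $\om_2$ be pure states of a separable \cstar\ $A$ with $\ker\pi_{\om_1}=\ker\pi_{\om_2}$. Then $\om_1=\om_2\alpha$ for some $\alpha\in\AI_0(A)$.
\end{theo}

\begin{pf}
We may assume that $A$ is unital. Otherwise extend $\om_j$ to a pure state of $A+\C1$. Its GNS kernel $\{y\mid yA\subset\ker\pi_{\om_j}\}$ does not depend on $j$, and every element of $\AI_0(A+\C1)$ restricts to an element of $\AI_0(A)$.

Fix a dense sequence $(x_i)_{i\geq1}$ in $A$. We shall choose unitaries $v_1,v_2,\ldots$, in terms of which we put
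$$
\varphi_n=\begin{cases}\om_1\Ad v_n,& n\text{ odd},\\ \om_2\Ad v_n,& n\text{ even},\end{cases}
\qquad
\F_n=\{x_i,\ v_n^*x_iv_n\mid i<n\},
$$
and open neighborhoods $N_n$ of $\varphi_n$, so that
\begin{itemize}
\item[(a)] $N_n$ satisfies the conclusion of Lemma \ref{local} for $(\varphi_n,\F_n,2^{-n})$;
\item[(b)] $|\psi(x_i)-\varphi_n(x_i)|<2^{-n}$ for $\psi\in N_n$ and $i<n$;
\item[(c)] $\varphi_{n+1}\in N_n$.
\end{itemize}
All the $\varphi_n$ will have the same GNS kernel.

Start with $v_1=v_2=1$. Since $\F_1$ is empty, (R) allows us to take the whole state space for $N_1$. Given $v_n$, $v_{n+1}$, and $N_n$, use Lemma \ref{local} to choose $N_{n+1}$ satisfying (a) and (b). The open set $N_n\cap N_{n+1}$ contains $\varphi_{n+1}$, so by (D) it contains a vector state of $\pi_{\varphi_n}$. By (a) this state is $\varphi_n\Ad u_{n,1}$ for an $(\F_n,2^{-n})$-path $(u_{n,t})$. Put $v_{n+2}=v_nu_{n,1}$. Then $\varphi_{n+2}\in N_{n+1}$, and the induction continues.

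The path $t\mapsto v_nu_{n,t}$ joins $v_n$ to $v_{n+2}$, and for $i<n$ and $t\in[0,1]$ it satisfies
\begin{align*}
\|\Ad(v_nu_{n,t})(x_i)-\Ad v_n(x_i)\|&<2^{-n},\\
\|\Ad(v_nu_{n,t})^*(x_i)-\Ad v_n^*(x_i)\|&<2^{-n}.
\end{align*}
Concatenate these paths over odd $n$ to get $(w_t)_{t\geq0}$ and over even $n$ to get $(z_t)_{t\geq0}$; both start at $1$. By the estimates, $\Ad w_t$ and $\Ad w_t^*$ converge on each $x_i$, hence on all of $A$. As they are mutually inverse isometries, their limits are an automorphism $\beta$ and its inverse. Likewise $\Ad z_t$ converges to an automorphism $\gamma$. Now $\varphi_{2n+1}\to\om_1\beta$ and $\varphi_{2n}\to\om_2\gamma$, and the two limits coincide by (b) and (c). So we can take $\alpha=\gamma\beta^{-1}=\lim_t\Ad(z_tw_t^*)$.
\end{pf}

\section{Proof of Lemma \ref{local}}

The key fact is that two vectors whose orbits under $A$ are nearly orthogonal, as far as a suitable finite set can tell, are separated by an almost central element.

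\begin{lem}\label{sep}
Let $A$ be a unital \cstar, let $\F\subset A$ be finite, and let $\eps>0$. There are a finite set $\G\subset A$ and $\delta>0$ with the following property. If $A$ acts irreducibly on $\Hil$, and $\zeta,\zeta'\in\Hil$ satisfy $\|\zeta'\|\leq\|\zeta\|=1$ and
$$
|\lan x\zeta,\zeta'\ran|<\delta,\qquad x\in\G,
$$
then there is an $h\in A$ with $0\leq h\leq1$ and
$$
\|(1-h)\zeta\|<\eps,\qquad \|h\zeta'\|<\eps,\qquad \|[h,x]\|<\eps,\quad x\in\F.
$$
\end{lem}

Granting this for the moment, we deduce Lemma \ref{local}.

\medskip
\begin{pf}[Proof of Lemma \ref{local}]
We may assume that $\F$ lies in the unit ball. Put $\eps'=\eps/(9\pi)$ and take $\G$ and $\delta$ from Lemma \ref{sep} for $(\F,\eps')$. We work in the GNS representation of $\om=\om_\xi$.

Each $x\in\G$ has Kadison's decomposition
$$
x=\om(x)1+l_x+r_x^*,\qquad l_x,r_x\in A,\quad l_x\xi=r_x\xi=0.
$$
To see this, put $y=x-\om(x)1$. Since $y^*\xi\perp\xi$, (K) gives a self-adjoint $e\in A$ with $e\xi=\xi$ and $ey^*\xi=0$, and we take $l_x=y(1-e)$ and $r_x=ey^*$. Define a neighborhood of $\om$ by
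$$
N=\{\varphi\mid \varphi(l_x^*l_x+r_x^*r_x)<\delta^2/4,\ x\in\G\}.
$$

Let $\varphi=\om_\eta\in N$, with the phase of $\eta$ chosen so that $\lan\xi,\eta\ran\geq0$. Set
$$
c=\|\xi+\eta\|\in[\sqrt2,2],\qquad \zeta=(\xi+\eta)/c,\qquad \zeta'=(\xi-\eta)/c.
$$
Then $\zeta\perp\zeta'$ and $\|\zeta'\|\leq\|\zeta\|=1$, so for $x\in\G$
$$
|\lan x\zeta,\zeta'\ran|\leq\|l_x\zeta\|+\|r_x\zeta'\|\leq\|l_x\eta\|+\|r_x\eta\|<\delta.
$$
Let $h$ be given by Lemma \ref{sep}. As $|e^{i\pi t}+1|\leq\pi|1-t|$ and $|e^{i\pi t}-1|\leq\pi|t|$ for real $t$,
$$
\|e^{i\pi h}\xi+\eta\|
=\frac c2\,\|(e^{i\pi h}+1)\zeta+(e^{i\pi h}-1)\zeta'\|
\leq\pi\|(1-h)\zeta\|+\pi\|h\zeta'\|<2\pi\eps'.
$$
By (R) there is a self-adjoint $k\in A$ with $\|k\|<4\pi\eps'$ and $e^{ik}e^{i\pi h}\xi\in\C\eta$. Put $u_t=e^{-it\pi h}e^{-itk}$. Then $u_0=1$ and $u_1^*\xi\in\C\eta$, so $\om\Ad u_1=\varphi$. Since $\|[e^{ia},x]\|\leq\|[a,x]\|$ for self-adjoint $a$, we also have
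$$
\|[u_t,x]\|\leq\pi\|[h,x]\|+2\|k\|<9\pi\eps'=\eps
$$
for $x\in\F$ and $t\in[0,1]$.
\end{pf}

It remains to write down $h$.

\medskip
\begin{pf}[Proof of Lemma \ref{sep}]
The unitaries span $A$. So, after decreasing $\eps$, we may assume that $\eps<1$ and that $\F=\F^*$ consists of $m\geq1$ unitaries. Choose in turn $p\in(0,1)$, $\delta\in(0,1)$, and a positive integer $n$ so that
$$
(2m)^p-1<\eps^2,\qquad (2\delta)^p<\eps^2,\qquad 2^{-n}<\delta.
$$
Let $\G$ consist of the products of fewer than $n$ elements of $\F$, including the empty product $1$.

Let $\zeta,\zeta'$ be as in the statement. By (K) there is a $b\in A$ with $0\leq b\leq1$ which agrees with the projection onto $\C\zeta$ on the vectors $\zeta$ and $w^*\zeta'$, $w\in\G$. Thus
\begin{equation}\label{eq:b}
b\zeta=\zeta,\qquad \lan wbw^*\zeta',\zeta'\ran=|\lan w\zeta,\zeta'\ran|^2<\delta,\quad w\in\G.
\end{equation}
With $\Phi(x)=m^{-1}\sum_{u\in\F}uxu^*$, define
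\begin{equation}\label{eq:h}
s=\sum_{j=0}^\infty2^{-j-1}\Phi^j(b),\qquad h=s^p.
\end{equation}
The series converges in norm, and $s$ and $h$ are positive contractions in $A$. The identity $2s=b+\Phi(s)$ shows that $b\leq2s$ and that $usu^*\leq2ms$ for $u\in\F$. By (L),
\begin{equation}\label{eq:order}
b^p\leq2^ph,\qquad uhu^*\leq(2m)^ph,\quad u\in\F.
\end{equation}

The second inequality in (\ref{eq:order}) gives $uhu^*-h\leq\eps^2$. The same bound for $u^*$, conjugated by $u$, gives $h-uhu^*\leq\eps^2$. Hence $\|[h,u]\|\leq\eps^2<\eps$ for $u\in\F$.

The first inequality in (\ref{eq:order}), together with $b^p\zeta=\zeta$, gives
$$
\|(1-h)\zeta\|^2\leq\lan(1-h)\zeta,\zeta\ran\leq1-2^{-p}\leq2^p-1<\eps^2.
$$

Finally, for $j<n$ the element $\Phi^j(b)$ is a convex combination of the $wbw^*$ with $w\in\G$. So (\ref{eq:b}) yields $\lan s\zeta',\zeta'\ran\leq\delta+2^{-n}<2\delta$. The spectral measure of $s$ at $\zeta'$ has mass at most $1$, and H\"older's inequality for this measure gives
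$$
\|h\zeta'\|^2\leq\lan s^p\zeta',\zeta'\ran\leq\lan s\zeta',\zeta'\ran^p<(2\delta)^p<\eps^2.
$$
This proves the lemma, and with it Theorem \ref{main}.
\end{pf}

The same argument gives strong transitivity, which is stated for nuclear \cstars\ as Theorem 3.8 of \cite{KS}; see also Section 7 of \cite{FKK}.

\begin{theo}\label{finite}
Let $A$ be a separable \cstar, and let $(\om_1,\ldots,\om_d)$ and $(\psi_1,\ldots,\psi_d)$ each consist of mutually inequivalent pure states, with $\ker\pi_{\om_i}=\ker\pi_{\psi_i}$ for every $i$. Then a single $\alpha\in\AI_0(A)$ satisfies $\om_i=\psi_i\alpha$ for every $i$.
\end{theo}

\begin{pf}
As before we may assume that $A$ is unital. For $d$ mutually inequivalent irreducible representations, with data $(T_i,V_i)$ as in (K) in the $i$-th, Kadison's transitivity provides one self-adjoint $a\in A$ agreeing with $T_i$ on $V_i$ for all $i$ (2.8.3 of \cite{Dix}). The truncation used in (K) makes $\|a\|\leq\max_i\|T_i\|$, and $a\geq0$ if all $T_i\geq0$.

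Hence in (R) one $k$ serves $d$ pairs $(\xi_i,\eta_i)$, one pair in each representation, with $\|k\|\leq2\max_i\dist(\xi_i,\C\eta_i)$. In the proof of Lemma \ref{sep} the choice of $p$, $\delta$, and $\G$ does not involve the representation, and one $b$ satisfies (\ref{eq:b}) for $d$ pairs $(\zeta_i,\zeta_i')$. So the element $h$ of (\ref{eq:h}) serves them all. The path $e^{-it\pi h}e^{-itk}$ then proves Lemma \ref{local} for $d$-tuples of mutually inequivalent pure states, where $\sim$ is read coordinatewise and $N$ is the product of the $d$ neighborhoods defined in its proof.

Now read the proof of Theorem \ref{main} with such $d$-tuples in place of pure states and with the product topology, using (D) and imposing (b) in each coordinate. It produces the required $\alpha$.
\end{pf}

\end{document}
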